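\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmps}[thm]{Examples}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{prevress}[thm]{Previous results}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\nero}{\operatorname{N\acute{e}r}^{\circ}}

\begin{document}

\title[Birational group actions and Taylor expansions]{Minimal models, birational group actions, \\ and Taylor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that a rational action of a smooth group scheme with connected fibers on a projective minimal model is regular. This applies in particular to the identity component of a N\'eron model. We give a short proof, which also covers proper models.

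The main point is that the Taylor coefficients of the action along the unit section have no poles in codimension 1, and are therefore regular.
\end{abstract}

\maketitle

An Abelian variety $A_K$ over the function field of a Dedekind scheme $S$ has two kinds of natural models over $S$. The N\'eron model is a smooth group scheme, but it is rarely proper \cite{BLR}. A {\it minimal model} is proper over $S$, has terminal singularities, and has numerically trivial canonical class over $S$, but it carries no group structure in general.

Koll\'ar related the two through a regularity theorem for rational group actions \cite[Thm.7]{Kol25}. This note gives a simpler proof of that theorem, restated below as Theorem~\ref{main.thm}. For N\'eron models it says the following; compare \cite[Thm.1]{Kol25}.

\begin{thm}\label{neron.thm}
Let $A_S\to S$ be a minimal model of $A_K$, and $\nero(A_K)$ the identity component of the N\'eron model. Then $\nero(A_K)$ acts regularly on $A_S$, extending the action of $A_K$ on itself by translations.
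\end{thm}

The proof in \cite{Kol25} goes through a rigidity theorem for small modifications \cite[Thm.36]{Kol25}, obtained by moving ample divisors in families. It uses a general position argument for sections, a Bertini theorem for normality, a local Lefschetz theorem of Grothendieck, the Ramanujam--Samuel theorem, and the Matsusaka--Mumford criterion.

We use none of these. Their place is taken by Lemma~\ref{taylor.lem}, which follows from two facts: a normal Noetherian domain is the intersection of its localizations at primes of height $\leq 1$, and completions of Noetherian local rings are faithfully flat.

\begin{prevress}
Theorem~\ref{main.thm} is due to Koll\'ar in the projective case, and we know of no other proof in that generality. Earlier cases are in \cite[3.3]{Han} for minimal varieties, and in \cite[Thm.1.3]{Kim} for Lagrangian fibrations. The related problem of lifting actions to crepant resolutions is treated in \cite[Sec.14]{SU}.

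Our method owes much to Weil. The translation arguments in Steps~\ref{crit.pf}.1 and~\ref{crit.pf}.3 are standard in his theory of rational actions \cite{Wei}; see in particular \cite[Lem.2]{Kra}. Lemma~\ref{taylor.lem} is an analog of the key step in his extension theorem for rational maps from smooth schemes to group schemes; see \cite[4.4, Thm.1]{BLR} or \cite[Lem.10]{Kol26}. There one intersects a polar divisor, which is Cartier, with the diagonal. Our schemes are only normal, and we use power series instead.

The idea of testing regularity infinitesimally is also old. Over ${\mathbb C}$ it is folklore that vector fields on a normal variety extend across subsets of codimension 2, and can be integrated if the variety is compact. For ${\mathbb G}_a$ and ${\mathbb G}_m$ in characteristic 0, regular actions are characterized by their derivations in \cite[Thm.2.1]{DL} and \cite[Prop.3.5]{CL}. Keeping the whole Taylor series, and not only its linear term, gives an argument that works over any base and in any characteristic.
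\end{prevress}

\begin{rems}\label{intro.rems} {\ }

(\ref{intro.rems}.1) As in \cite[Sec.4]{Kol25}, the base scheme $S$ is Noetherian. All our claims are local on $S$, so we may also take it to be separated. Products are over $S$ unless indicated otherwise.

(\ref{intro.rems}.2) About minimal models we need the same two standard facts as \cite{Kol25}. They are recalled in Section~\ref{mm.sec}. The new argument is in Section~\ref{taylor.sec}, which does not depend on Section~\ref{mm.sec}.

(\ref{intro.rems}.3) The rigidity theorems \cite[Thms.30 and 36]{Kol25} are of independent interest. We bypass them and do not reprove them.
\end{rems}

\section{Main technical theorems}\label{main.sec}

\begin{thm}\label{main.thm}
Let $\pi:X\to S$ be a proper, dominant morphism to a normal scheme with function field $K$, such that $X$ is terminal and $K_{X/S}$ is $\pi$-nef. Let $G\to S$ be a smooth group scheme whose fibers are connected.

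Then every rational action of $G_K$ on $X_K$ is the restriction of a regular action $G\times X\to X$.
\end{thm}

As in \cite{Kol25}, the existence of the canonical class is part of the hypothesis; it is enough that $S$ be excellent with a dualizing complex.

In (\ref{main.pf}) we deduce Theorem~\ref{main.thm} from the next criterion, whose projective case is \cite[Prop.37]{Kol25}. The terms are explained in (\ref{action.say}).

\begin{thm}\label{crit.thm}
Let $X$ be a normal scheme, proper over $S$, and $\mu:G\times X\map X$ a rational action of a smooth $S$-group scheme with connected fibers. If all translations are small modifications, then $\mu$ is a regular action.
\end{thm}

The proof, given in (\ref{crit.pf}), also yields the following extension of \cite[Thm.8]{Kol25}.

\begin{thm}\label{var.thm}
Let $k$ be an algebraically closed field, and $\mu$ a rational action of a smooth, connected $k$-group $G$ on a normal, proper $k$-variety. If $\mu_g$ is a small modification for a Zariski dense set of $g\in G(k)$, then $\mu$ is a regular action.
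\end{thm}

\begin{say}[Rational actions and translations]\label{action.say}
A birational map of normal schemes is a {\it small modification} if both it and its inverse are local isomorphisms at all points of codimension $\leq 1$.

Let $G$ and $X$ be as in Theorem~\ref{crit.thm}, and let $e$ be the unit section. The fibers of $G$ are geometrically irreducible. Hence $G\times X$ and $G\times G\times X$ are normal, and their irreducible components correspond to those of $X$. A {\it rational action} is a rational map $\mu:G\times X\map X$ over $S$ such that
\begin{enumerate}
\item $\phi:(g,x)\mapsto \bigl(g,\mu(g,x)\bigr)$ is birational, and
\item $\mu\bigl(g,\mu(h,x)\bigr)=\mu(gh,x)$ as rational maps.
\end{enumerate}
These conditions involve only generic points, and they are preserved by \'etale base change. By (\ref{action.say}.1), $\phi$ induces a permutation $\sigma$ of the components of $X$, and $\sigma^2=\sigma$ by (\ref{action.say}.2). So $\sigma$ is the identity, and we can treat one component at a time.

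Let $X$ be irreducible, and $\tau\in G(S)$ a section such that $\mu$ is defined at some point of $\tau\times X$. Then $\mu_\tau:=\mu(\tau,\cdot)$ is a rational map $X\map X$. Since $\mu$ is dominant, both sides of (\ref{action.say}.2) are defined at the generic point of $\tau\times G\times X$. Restricting, we get
$$
\mu_\tau\bigl(\mu(h,x)\bigr)=\mu(\tau h,x).
\eqno{(\ref{action.say}.3)}
$$
That is, $(1_G\times\mu_\tau)\circ\phi=\ell^{-1}\circ\phi\circ\ell$, where $\ell(h,x):=(\tau h,x)$. So $1_G\times \mu_\tau$ is birational, and hence so is $\mu_\tau$.

By a {\it translation} we mean any birational map $\mu_\tau$ that arises in this way on a component of $X_{S'}$, where $S'\to S$ is \'etale and $\tau\in G(S')$.
\end{say}

\begin{exmps}\label{exmps} The three assumptions in Theorem~\ref{crit.thm} that concern $X$ are all needed.

(\ref{exmps}.1) {\it Smallness.} As in \cite{Kra}, let ${\mathbb G}_a$ act on the plane by $(u,v)\mapsto(u+t,v)$, and let $X$ be the blow-up of ${\mathbb P}^2$ at the origin. For the coordinate $w=v/u$ on $X$ we have
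$$
\mu^*w=\frac{uw}{u+t}=w-\frac{w}{u}\,t+\frac{w}{u^2}\,t^2-\cdots .
$$
Although $\mu_e$ is the identity, the higher Taylor coefficients have poles along the exceptional curve $(u=0)$. Smallness rules out exactly this behavior.

(\ref{exmps}.2) {\it Normality.} Identify two points of an Abelian surface. The translations are isomorphisms in codimension 1, but a general one is not defined at the singular point.

(\ref{exmps}.3) {\it Properness.} The group ${\mathbb G}_a^2$ acts on ${\mathbb A}^2\setminus\{0\}$ by small modifications, but not regularly.
\end{exmps}

\section{Minimal models}\label{mm.sec}

\begin{say}[\'Etale base change]\label{etale.say}
We write $a(E,X)$ for the discrepancy of a prime divisor $E$ over $X$. A normal scheme $X$ with $\q$-Cartier canonical class is {\it terminal} if $a(E,X)>0$ whenever $E$ is exceptional over $X$.

If $X$ is terminal and $X'\to X$ is \'etale, then $X'$ is terminal \cite[2.15]{Kol13}. The canonical class commutes with \'etale pull-back, and relative nefness is preserved by base change. So the assumptions on $X$ in Theorem~\ref{main.thm} also hold for $X_{S'}\to S'$ whenever $S'\to S$ is \'etale.
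\end{say}

The second fact is also well known \cite[3.52--3.54]{KM}. For completeness we include a proof that needs no resolution of singularities. It is the usual negativity argument, in the form using global generation; compare \cite[Sec.2]{BFF}.

\begin{lem}\label{small.lem}
Let $X_1, X_2$ be irreducible, terminal schemes, proper over $S$, with relatively nef canonical classes. Then every birational map $X_1\map X_2$ over $S$ is a small modification.
\end{lem}

Proof. Chow's lemma, applied to the graph, gives an integral scheme $W$ with projective, birational morphisms $p_i:W\to X_i$ that resolve the map. Each $p_i$ is an isomorphism over the codimension 1 points of $X_i$, so prime divisors of $X_i$ can be viewed on $W$. Choose compatible canonical divisors $K_i$ on $X_i$. Then $N:=p_2^*K_2-p_1^*K_1$ is $p_1$-nef, and for prime divisors $E\subset X_1$ and $F\subset X_2$ we have
$$
\ord_EN=-a(E,X_2)\leq 0\quad\mbox{and}\quad \ord_FN=a(F,X_1).
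$$

Fix $F$, and an affine open $U\subset X_1$ that meets its center. Take an ample Cartier divisor $H$ on $p_1^{-1}(U)$. After subtracting the divisor of a suitable function in $\o(U)$, we have $\ord_EH\leq 0$ for all prime divisors $E\subset U$. For rational $\epsilon>0$, the divisor $N+\epsilon H$ is ample on $p_1^{-1}(U)$, so it has a globally generated, positive multiple $M$. Choose a section $f$ of $\o(M)$ that generates it at the generic point of $F$. As a rational function, $f$ satisfies $\ord_Ef\geq-\ord_EM\geq 0$ for all $E\subset U$. Thus $f\in\o(U)$, and $\ord_FM=-\ord_Ff\leq 0$.

Letting $\epsilon\to 0$ gives $a(F,X_1)\leq 0$, so $F$ is not exceptional over $X_1$. Hence $X_2\map X_1$ is a local isomorphism at the generic point of $F$. The same holds with $X_1$ and $X_2$ interchanged. \qed

\begin{say}[Proof of Theorems~\ref{main.thm} and~\ref{neron.thm}]\label{main.pf}
We may assume that every component of $X$ dominates $S$, letting $G$ act trivially on any others. A rational action of $G_K$ on $X_K$ is then the same as a rational action of $G$ on $X$. Its translations are small modifications by (\ref{etale.say}) and (\ref{small.lem}), so it is regular by Theorem~\ref{crit.thm}.

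Theorem~\ref{neron.thm} is the case $X=A_S$ and $G=\nero(A_K)$. \qed
\end{say}

\section{Taylor expansions}\label{taylor.sec}

\begin{say}[Flat descent]\label{flat.say}
If $B\to C$ is a faithfully flat homomorphism of integral domains, then
$$
C\cap\Frac B=B.
\eqno{(\ref{flat.say}.1)}
$$
Indeed, if $a,b\in B$ and $a/b\in C$, then $a\in bC\cap B=bB$ by \cite[Thm.7.5]{Mat}.

Let $f:Y\map X$ be a rational map over $S$, where $Y$ is normal and irreducible, and $X$ is separated and of finite type. Let $U\subset X$ be an affine open set containing the image of the generic point. Recall that $f$ is defined at $y\in Y$, with value in $U$, iff $f^*\o(U)\subset\o_{Y,y}$. This gives the following standard fact; compare \cite[2.5, Prop.5]{BLR}.

\medskip
{\it Claim \ref{flat.say}.2.} Let $q:Y'\to Y$ be smooth. If $f\circ q$ is defined at $y'$, then $f$ is defined at $y:=q(y')$, with the same value.
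\medskip

Proof. Let $U$ be an affine neighborhood of $(f\circ q)(y')$. Then $f^*\o(U)$ lies in $\o_{Y',y'}\cap\Frac\o_{Y,y}=\o_{Y,y}$. \qed
\end{say}

\begin{lem}\label{taylor.lem}
Let $Y\to X$ be a smooth morphism of irreducible schemes, with $X$ normal and Noetherian, and let $e:X\to Y$ be a section. Let $f$ be a rational function on $Y$ that is regular at $e(x)$ for every $x\in X$ of codimension $\leq 1$. Then $f$ is regular at $e(x)$ for every $x\in X$.
\end{lem}

Proof. Fix $x\in X$, set $A:=\o_{X,x}$ and $B:=\o_{Y,e(x)}$, and let $I$ be the kernel of $e^*:B\to A$. By smoothness, $I$ has generators $t=(t_1,\dots,t_n)$ such that $B/I^m=A[t]/(t)^m$ for all $m$. So the $I$-adic completion of $B$ is $A[[t]]$, and it is faithfully flat over $B$ by \cite[Thm.8.14]{Mat}.

For a prime $P\subset A$, localizing the same equalities shows that the $I$-adic completion of $\o_{Y,e(P)}$ is $A_P[[t]]$. All these rings embed compatibly in $(\Frac A)[[t]]$, which is the case $P=0$.

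Thus $f$ has a Taylor expansion $\sum_\alpha c_\alpha t^\alpha$, and by assumption $c_\alpha\in A_P$ for every $P$ of height $\leq 1$. Since $A$ is normal, $c_\alpha\in A$ by \cite[Thm.11.5]{Mat}. Therefore $f\in A[[t]]\cap\Frac B=B$ by (\ref{flat.say}.1). \qed

\begin{say}[Proof of Theorems~\ref{crit.thm} and~\ref{var.thm}]\label{crit.pf}
We may assume that $X$ is irreducible. Let $D\subset G\times X$ be the open set where $\mu$ is defined.

\medskip
{\it Step \ref{crit.pf}.1. If $x\in X$ has codimension $\leq 1$, then $(e,x)\in D$ and $\mu(e,x)=x$.}
\medskip

By flatness, the generic point of the fiber of $G\times X\to X$ over $x$ has codimension $\leq 1$. Since $G\times X$ is normal and $X$ is proper over $S$, this point lies in $D$.

Let $s\in S$ be the image of $x$, let $L$ be an algebraic closure of $k(x)$, and let $k'$ be the separable closure of $k(s)$ in $L$. As $G$ is smooth, $G_s(k')$ is dense in $G_s\times_{k(s)}L$, and each of its points extends to a section over an \'etale neighborhood $S'\to S$ of $\spec k'\to S$; see \cite[2.2, Cor.13 and Prop.14]{BLR}. So there are such a section $\tau\in G(S')$ and a point $x'\in X_{S'}$ over $x$ for which $(\tau,x')$ maps into $D$.

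The point $x'$ has codimension $\leq 1$, and by (\ref{flat.say}.2) it is enough to prove the assertion for $x'$. Replace $S$ by $S'$, $x$ by $x'$, and $X$ by the component of $X_{S'}$ containing $x'$. Now $\tau\in G(S)$ and $(\tau,x)\in D$.

The translation $\mu_\tau$ is a small modification, hence a local isomorphism at $x$. So $\mu_\tau^{-1}$ is defined at $\mu(\tau,x)$, with value $x$. By (\ref{action.say}.3),
$$
\mu(h,y)=\mu_\tau^{-1}\bigl(\mu(\tau h,y)\bigr)
$$
as rational maps of $(h,y)\in G\times X$. The right hand side is defined at $(e,x)$, with value $x$.

\medskip
{\it Step \ref{crit.pf}.2. $D$ contains $e\times X$.}
\medskip

Let $U\subset X$ be a nonempty, affine open set and $f\in\o(U)$. By Step~\ref{crit.pf}.1, $\mu^*f$ is regular at $(e,x)$ for every $x\in U$ of codimension $\leq 1$. Applying (\ref{taylor.lem}) to $G\times U\to U$, we see that $\mu^*f$ is regular at $(e,x)$ for every $x\in U$. This holds for all $f\in\o(U)$, so $e\times U\subset D$.

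\medskip
{\it Step \ref{crit.pf}.3. $D=G\times X$.}
\medskip

Since $X$ is proper over $S$, the complement of $D$ has closed image in $G$, and this image misses $e(S)$ by Step~\ref{crit.pf}.2. So $V\times X\subset D$ for an open set $V\subset G$ that contains $e(S)$.

The multiplication $m:V\times V\to G$ is smooth. It is also surjective. Indeed, if $g$ is a closed point of a geometric fiber $G_{\bar s}$, then $V_{\bar s}$ and $gV_{\bar s}^{-1}$ are nonempty open subsets of the irreducible $G_{\bar s}$, so they meet. By (\ref{action.say}.2),
$$
\mu\circ(m\times 1_X)=\mu\circ(1_V\times\mu):\ V\times V\times X\map X,
$$
and the right hand side is a morphism. Thus $\mu$ is a morphism by (\ref{flat.say}.2).

\medskip

The identities $\mu(e,x)=x$ and (\ref{action.say}.2) hold at the generic points, hence everywhere. This proves Theorem~\ref{crit.thm}.

Smallness was used only for the section $\tau$ chosen in Step~\ref{crit.pf}.1. In the setting of Theorem~\ref{var.thm}, the given dense subset of $G(k)$ remains dense in $G\times_kL$. We can therefore choose $\tau$ from it, with $S'=S=\spec k$, and the rest of the proof is unchanged. \qed
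\end{say}

\end{document}
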